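\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}
\title[Elementary proofs for the groups of Niemiec]{Elementary proofs that the universal valued Abelian groups of Niemiec are generic, L\'{e}vy and strongly exotic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 22A05, 03E15; Secondary 22A25, 43A07}
\keywords{Valued Abelian group; L\'{e}vy group; exotic group; extreme amenability; generic metric; monothetic group}

\begin{abstract}
Codenotti and Lupini recently showed that Niemiec's groups $\G_r(N)$ are generic completions of countable groups, that they are L\'{e}vy, strongly exotic and extremely amenable, and that $\G_r(0)$ is generically monothetic. We give short proofs of all these results, for all $r$ and $N$, directly from the defining properties of $\G_r(N)$. The main observation is that every finite subgroup lies in a larger one having $m$ subgroups of small diameter, any $k$ of which generate it, where $m$ can be arbitrarily large compared with $k$. Counting characters then gives both the L\'{e}vy property and strong exoticness, without Talagrand's inequality and without any previously known exotic group.
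\end{abstract}

\maketitle

\section{Introduction}
Let $r\in\{1,\infty\}$ and $N\in\{0,2,3,\ldots\}$. The group $\G_r(N)$, introduced by Niemiec \cite{Niemiec} following work of Shkarin \cite{Shkarin}, is a complete separable valued Abelian group that is universal and homogeneous for the finite valued Abelian groups annihilated by $N$ and of diameter at most $r$. The purpose of this paper is to give simpler proofs of the following results of Codenotti and Lupini \cite{CL}.
\begin{itemize}
\item The \emph{generic completion} of $\Gamma_N$, among values bounded by $r$, is $\G_r(N)$ (Theorem \ref{thm: generic}). Here $\Gamma_0=\bigoplus_{\mathbb N}\mathbb Q/\Z$, and $\Gamma_N=\bigoplus_{\mathbb N}\Z/N\Z$ for $N\geq2$. For $r=\infty$, Doucha \cite{Doucha} had shown that a generic completion exists, and had identified it when $N=0$. The proof in \cite{CL} codes extension problems by formal expressions in order to apply a recognition criterion of Niemiec \cite[Proposition 3.10(C)]{Niemiec}. We need neither the codes nor the criterion, because we build the isomorphism itself during a Banach--Mazur game. This follows the treatment of the Gurarij space by Kubi\'{s} \cite{Kubis} and by Kubi\'{s} and Solecki \cite{KS}.

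\item The group $\G_r(N)$ is \emph{L\'{e}vy} (Theorem \ref{thm: Levy}) and \emph{strongly exotic} (Theorem \ref{thm: exotic}). In \cite{CL} these properties have separate proofs. The first rests on Talagrand's concentration inequality \cite{Talagrand95}. The second rests on the existence of a pathological submeasure $\phi$ \cite{HC}, on the theorem of Schneider and Solecki \cite{SS} that $L^0(\phi,\Z/n\Z)$ is strongly exotic, and on Niemiec's extension theorem for infinite groups \cite[Theorem 1.2(a)]{Niemiec}. We replace these four ingredients by one finite group (Lemma \ref{lemma: small subgroups}) and a count of characters (Lemma \ref{lemma: gap}). As in \cite{CL}, which follows Pestov \cite{Pestov}, we enlarge a finite group by embedding it diagonally in one of its powers, but we put a different value on that power. The set system behind this value is of a classical kind, familiar from constructions of pathological submeasures \cite{HC,Talagrand80,Mazur}. Deriving concentration from a spectral gap goes back to Gromov and Milman \cite{GM} and to Alon and Milman \cite{AM}.

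\item The group $\G_r(N)$ is \emph{extremely amenable} (Corollary \ref{cor: extremely amenable}). Doucha \cite{Doucha} obtained this for $\G_\infty(0)$ from a theorem of Melleray and Tsankov \cite{MT}. As noted in \cite{CL}, it also follows from either property in the previous item.

\item The group $\G_r(0)$ is \emph{generically monothetic} (Theorem \ref{thm: monothetic}). Here we keep the Baire category argument of \cite{CL} and only shorten the construction of the roots that it requires.
\end{itemize}

Section \ref{section: preliminaries} recalls the defining properties of $\G_r(N)$ and deduces from them the one extension lemma used throughout. Section \ref{section: generic} identifies the generic completion of $\Gamma_N$. Section \ref{section: Levy exotic} treats the L\'{e}vy property, strong exoticness and extreme amenability, and Section \ref{section: monothetic} treats topological generators. The last three sections are independent of each other, apart from the final corollary. Beyond the definition of $\G_r(N)$, the proofs of the results listed above use only textbook facts.

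\section{Preliminaries}\label{section: preliminaries}
A \emph{value} on an Abelian group is a symmetric, subadditive function $p$ into $[0,\infty)$ that vanishes exactly at $0$. It defines the invariant metric $p(x-y)$. By an \emph{embedding} we always mean an injective group homomorphism. Let $\FF_N$ be the class of finite Abelian groups $B$ with $NB=0$, so that $\FF_0$ contains all finite Abelian groups.

For the rest of the paper we fix $r\in\{1,\infty\}$ and $N\in\{0,2,3,\ldots\}$, and we write $G$ for $\G_r(N)$ and $p$ for its value. The following properties are part of the characterization by which Niemiec defines $G$.

\begin{theorem}[{\cite[Theorem 1.1]{Niemiec}}]\label{thm: Niemiec}
The valued Abelian group $(G,p)$ is complete and separable, $p\leq r$, and $NG=0$. Moreover:
\begin{enumerate}
\item if $B\in\FF_N$ and $q\leq r$ is a value on $B$, then $(B,q)$ embeds isometrically into $G$;
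\item each isometric isomorphism between finite subgroups of $G$ extends to an isometric automorphism of $G$;
\item the elements of finite order are dense in $G$.
\end{enumerate}
\end{theorem}

Using (3), we fix a sequence $(a_n)_{n\geq1}$ of elements of finite order, every tail of which is dense in $G$.

The next lemma is the usual amalgamation of values; compare \cite[Lemma 2.19]{Niemiec}. Note that $w$ need not agree with $p$ on $A$ and need not be bounded by $r$.

\begin{lemma}\label{lemma: extension}
Let $A$ be a finite subgroup of $G$, identified with a subgroup of some $B\in\FF_N$. Let $w$ be a value on $B$ with $w\geq p$ on $A$. Then there is an embedding $\psi\colon B\to G$ that is the identity on $A$ and satisfies, for all $b\in B$,
\begin{equation}\label{eq: extension}
p(\psi(b))=\min\Bigl\{r,\ \min_{a\in A}\bigl(p(a)+w(b-a)\bigr)\Bigr\}\leq w(b).
\end{equation}
\end{lemma}
\begin{proof}
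Let $q(b)$ be the middle term of \eqref{eq: extension}. The function $q$ inherits symmetry and subadditivity from $p$ and $w$, and $q(b)=0$ forces $a=b-a=0$ for some $a$. So $q$ is a value bounded by $r$, and taking $a=0$ shows that $q\leq w$. If $b\in A$, then $p(a)+w(b-a)\geq p(a)+p(b-a)\geq p(b)$, with equality for $a=b$. Hence $q=p$ on $A$. By Theorem \ref{thm: Niemiec} there are an isometric embedding $\theta\colon(B,q)\to G$ and an isometric automorphism $\alpha$ of $G$ extending $\theta|_A$. Take $\psi=\alpha^{-1}\circ\theta$.
\end{proof}

\section{\texorpdfstring{$\G_r(N)$ is the generic completion of $\Gamma_N$}{Gr(N) is the generic completion of GammaN}}\label{section: generic}
Let $\MM_r(\Gamma_N)$ be the set of values on $\Gamma_N$ bounded by $r$, with the topology of pointwise convergence. It is a $G_\delta$ subset of $[0,\infty)^{\Gamma_N}$, hence Polish. We start with two standard facts about $\Gamma_N$.

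\begin{lemma}\label{lemma: Gamma}
\textup{(a)} If $K\leq H\in\FF_N$, then every embedding $i\colon K\to\Gamma_N$ extends to an embedding $H\to\Gamma_N$.

\textup{(b)} Every value $\lambda\leq r$ on a finite subgroup $K$ of $\Gamma_N$ extends to an element of $\MM_r(\Gamma_N)$.
\end{lemma}
\begin{proof}
(a) Write $\Gamma_N=\Gamma'\oplus\Gamma''$, where $\Gamma'\supseteq i(K)$ consists of finitely many of the summands. Since $\mathbb Q/\Z$ is injective over $\Z$ and $\Z/N\Z$ is injective over itself for $N\geq2$, the map $i$ extends to a homomorphism $h\colon H\to\Gamma'$. Splitting $H/K$ into cyclic groups gives an embedding $e\colon H/K\to\Gamma''$. Then $x\mapsto(h(x),e(x+K))$ is as required.

(b) Give every point outside $K$ the value $\max\{1,\max_K\lambda\}$.
\end{proof}

Next we show that an almost isometric embedding into $G$ is close to an isometric one. The analogous fact for normed spaces is the basis of \cite{KS}.

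\begin{lemma}\label{lemma: correction}
Let $K\leq L\in\FF_N$, let $\lambda\leq r$ be a value on $L$, and let $\delta>0$. If $f\colon K\to G$ is an embedding with $|p\circ f-\lambda|\leq\delta$ on $K$, then there is an isometric embedding $g\colon(L,\lambda)\to G$ with $p(f(x)-g(x))\leq\delta$ for all $x\in K$.
\end{lemma}
\begin{proof}
Let $\sigma$ be the value on $K$ equal to $\delta$ at every nonzero element, so that $|p\circ f-\lambda|\leq\sigma$ on $K$. Then
\[
w(f(x),y)=\sigma(x)+\lambda(x+y)
\]
is a value on $f(K)\oplus L$, and $w\geq p$ on the summand $f(K)$. Take $\psi$ from Lemma \ref{lemma: extension} and put $g(y)=\psi(0,y)$. For $x\in K$ and $y\in L$ we have
\[
p(f(x))+w(-f(x),y)=p(f(x))+\sigma(x)+\lambda(y-x)\geq\lambda(x)+\lambda(y-x)\geq\lambda(y),
\]
with equality for $x=0$. So $p(g(y))=\lambda(y)$ by \eqref{eq: extension}. Finally, $p(f(x)-g(x))\leq w(f(x),-x)\leq\delta$ for $x\in K$.
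\end{proof}

In the \emph{Banach--Mazur game} on a nonempty topological space, players I and II alternately choose nonempty open sets $U_1\supseteq V_1\supseteq U_2\supseteq V_2\supseteq\cdots$. A set is comeager if and only if II has a strategy ensuring that $\bigcap_nV_n$ is contained in it \cite[Theorem 8.33]{Kechris}.

\begin{theorem}\label{thm: generic}
The values $\lambda$ for which the completion of $(\Gamma_N,\lambda)$ is isometrically isomorphic to the group $\G_r(N)$ form a comeager, hence dense, subset of $\MM_r(\Gamma_N)$.
\end{theorem}
\begin{proof}
Enumerate $\Gamma_N$ as $(\gamma_n)_{n\geq1}$. In round $n$, player II will choose a finite subgroup $K_n\leq\Gamma_N$, an embedding $f_n\colon K_n\to G$ and a number $0<\delta_n\leq2^{-n}$, and will play
\[
V_n=\{\lambda\in\MM_r(\Gamma_N)\mid |p\circ f_n-\lambda|<\delta_n\text{ on }K_n\}.
\]
This set is open, and it is nonempty by Lemma \ref{lemma: Gamma}(b). Start with $K_0=0$, $f_0=0$ and $\delta_0=1$, so that $V_0$ is the whole space.

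Suppose that I plays $U_n\subseteq V_{n-1}$, and pick $\lambda_n\in U_n$. As $\Gamma_N$ is locally finite, there are a finite subgroup $L\supseteq K_{n-1}\cup\{\gamma_n\}$ and $0<\delta_n\leq2^{-n}$ such that $U_n$ contains every $\lambda\in\MM_r(\Gamma_N)$ with $|\lambda_n-\lambda|<\delta_n$ on $L$. Since $\lambda_n\in V_{n-1}$, Lemma \ref{lemma: correction} gives an isometric embedding $g\colon(L,\lambda_n)\to G$ that is within $\delta_{n-1}$ of $f_{n-1}$ on $K_{n-1}$. By Lemma \ref{lemma: Gamma}(a), $g^{-1}$ extends to an embedding of $g(L)+\langle a_n\rangle$ into $\Gamma_N$. Let $K_n$ be its range and $f_n$ its inverse. Then $a_n\in f_n(K_n)$, and $V_n\subseteq U_n$ because $f_n$ extends $g$. This defines the strategy.

Now let $\lambda\in\bigcap_nV_n$. The groups $K_n$ increase to $\Gamma_N$, and $f_{n+1}$ is within $2^{-n}$ of $f_n$ on $K_n$. So the maps $f_n$ converge pointwise to a homomorphism $f\colon\Gamma_N\to G$, which is within $2^{1-n}$ of $f_n$ on $K_n$. We have $p\circ f=\lambda$, since $\lambda\in V_n$ for all $n$. Each $a_n$ is within $2^{1-n}$ of $f(\Gamma_N)$, so $f(\Gamma_N)$ is dense. Thus $f$ identifies $G$ with the completion of $(\Gamma_N,\lambda)$.
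\end{proof}

\section{\texorpdfstring{$\G_r(N)$ is L\'{e}vy and strongly exotic}{Gr(N) is Levy and strongly exotic}}\label{section: Levy exotic}
A Polish Abelian group with a compatible invariant metric is said to be:
\begin{itemize}
\item \emph{L\'{e}vy}, if it has compact subgroups $H_1\leq H_2\leq\cdots$ with dense union whose Haar probability measures $\mu_n$ concentrate. This means that, for all $\varepsilon>0$ and all Borel sets $E_n\subseteq H_n$ with $\mu_n(E_n)\geq1/2$, the $\mu_n$-measure of the $\varepsilon$-neighbourhood of $E_n$ tends to $1$.
\item \emph{Strongly exotic}, if it has no nontrivial representation by bounded invertible operators on a Hilbert space that is continuous for the weak operator topology.
\item \emph{Extremely amenable}, if each of its continuous actions on a nonempty compact Hausdorff space has a fixed point.
\end{itemize}
We take Hilbert spaces to be complex; the real case follows by complexification.

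The next lemma is the heart of the paper. What matters is that $k$ depends only on $A$ and $\varepsilon$, while $m$ is free.

\begin{lemma}\label{lemma: small subgroups}
Let $A\leq G$ be finite, let $\varepsilon>0$, and let $m\geq k\geq1$ be integers with $k\varepsilon\geq\max_Ap$. Then there are a finite group $B$ with $A\leq B\leq G$ and subgroups $F_1,\ldots,F_m$ of $B$ such that $p\leq\varepsilon$ on each $F_i$, and $\sum_{i\in I}F_i=B$ whenever $|I|=k$.
\end{lemma}
\begin{proof}
Let $X$ be the set of subsets of $\{1,\ldots,m\}$ with fewer than $k$ elements. Let $B=A^X\in\FF_N$, identify $A$ with the constant functions, and put
\[
F_i=\{b\in B\mid b(S)=0\text{ whenever }i\in S\}.
\]
For $I\subseteq\{1,\ldots,m\}$, the subgroup $F_I=\sum_{i\in I}F_i$ consists of all functions vanishing at every $S\in X$ that contains $I$. If $|I|\geq k$, there is no such $S$, so $F_I=B$. If $|I|<k$, then $I$ itself is such an $S$, so $F_I\cap A=0$. Define
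\[
w(b)=\varepsilon\cdot\min\{|I|\mid b\in F_I\}.
\]
This is a value on $B$, since $F_\varnothing=0$ and $F_I+F_J=F_{I\cup J}$. It is at most $\varepsilon$ on each $F_i$, and it equals $k\varepsilon\geq p$ on $A\setminus\{0\}$. Now replace $B$ and the $F_i$ by their images under the embedding of Lemma \ref{lemma: extension}.
\end{proof}

Given $B,F_1,\ldots,F_m$ as in Lemma \ref{lemma: small subgroups} and a representation $\pi$ of $B$, we consider the averages
\[
P=\frac1{|B|}\sum_{x\in B}\pi(x),\qquad T=\frac1m\sum_{i=1}^m\frac1{|F_i|}\sum_{x\in F_i}\pi(x).
\]
Thus $T$ is a convex combination of operators $\pi(x)$ with $p(x)\leq\varepsilon$.

\begin{lemma}\label{lemma: gap}
If $\pi$ is unitary, then $\|T-P\|\leq k/m$.
\end{lemma}
\begin{proof}
The Hilbert space is a finite orthogonal sum of subspaces, on each of which $B$ acts by a character $\chi$. The mean of $\chi$ over a subgroup is $1$ if $\chi$ is trivial on that subgroup, and $0$ otherwise. So $T=P$ on the subspace of the trivial character. A nontrivial $\chi$ is trivial on $F_i$ for fewer than $k$ indices $i$, since any $k$ of the $F_i$ generate $B$. On its subspace, therefore, $P=0$ and $T$ is a scalar in $[0,k/m)$.
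\end{proof}

\begin{theorem}\label{thm: Levy}
The group $\G_r(N)$ is L\'{e}vy.
\end{theorem}
\begin{proof}
Put $H_0=0$. Let $H_n$ be the group $B$ given by Lemma \ref{lemma: small subgroups} for $A=H_{n-1}+\langle a_n\rangle$, $\varepsilon=1/n$, any suitable $k$, and $m=nk$. These finite groups increase and have dense union.

Let $E\subseteq H_n$ satisfy $\mu_n(E)\geq1/2$, and let $Z$ be the set of points of $H_n$ at distance greater than $1/n$ from $E$. Let $H_n$ act on $L^2(H_n,\mu_n)$ by translation. Then $P1_E$ is the constant $\mu_n(E)$, while $T1_E$ vanishes on $Z$. By Lemma \ref{lemma: gap},
\[
\mu_n(E)\mu_n(Z)=\langle(P-T)1_E,1_Z\rangle\leq1/n.
\]
Hence $\mu_n(Z)\leq2/n$, and the measures $\mu_n$ concentrate.
\end{proof}

\begin{theorem}\label{thm: exotic}
The group $\G_r(N)$ is strongly exotic.
\end{theorem}
\begin{proof}
Let $\pi\colon G\to\mathrm{GL}(\HH)$ be a weakly continuous representation. If $x_n\to0$, then the operators $\pi(x_n)$ converge weakly, so their norms are bounded by the uniform boundedness principle. As $G$ is metrizable, it follows that $\|\pi(x)\|$ is bounded on a neighbourhood of $0$.

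Suppose that $\pi$ is nontrivial. Its kernel is closed, so there are $a\in G$ of finite order and $u\in\HH$ such that $v=\pi(a)u-u$ has norm $1$. Choose $\varepsilon>0$ and $C\geq1$ such that
\begin{equation}\label{eq: near zero}
\|\pi(x)\|\leq C\quad\text{and}\quad\operatorname{Re}\langle\pi(x)v,v\rangle\geq\tfrac12\qquad\text{whenever }p(x)\leq\varepsilon.
\end{equation}
Let $A=\langle a\rangle$. Choose $k\geq1$ with $k\varepsilon\geq\max_Ap$, then choose $m>2kC^{2k}$, and apply Lemma \ref{lemma: small subgroups}.

Since $B=F_1+\cdots+F_k$, we have $\|\pi(b)\|\leq C^k$ for all $b\in B$. The Hilbert norm given by
\[
\|\xi\|_B^2=\frac1{|B|}\sum_{b\in B}\|\pi(b)\xi\|^2
\]
therefore satisfies $C^{-k}\|\xi\|\leq\|\xi\|_B\leq C^k\|\xi\|$, and it makes $\pi|_B$ unitary. Also $Pv=0$, because $a\in B$ gives $P\pi(a)=P$. By \eqref{eq: near zero} and Lemma \ref{lemma: gap},
\[
\frac12\leq\operatorname{Re}\langle Tv,v\rangle\leq\|Tv\|\leq C^k\|(T-P)v\|_B\leq\frac{kC^k}{m}\|v\|_B\leq\frac{kC^{2k}}m<\frac12,
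\]
a contradiction.
\end{proof}

Either theorem implies extreme amenability. For completeness we recall the standard deduction from the second; see \cite{HC} and \cite[Remark 5.7]{SS}.

\begin{corollary}\label{cor: extremely amenable}
The group $\G_r(N)$ is extremely amenable.
\end{corollary}
\begin{proof}
Let $G$ act continuously on a nonempty compact Hausdorff space $Y$. By the Markov--Kakutani theorem, $Y$ carries an invariant regular Borel probability measure $\mu$. The unitary representation of $G$ on $L^2(Y,\mu)$ is continuous, hence trivial. So for $g\in G$ and $\varphi\in C(Y)$, the equality $\varphi(gy)=\varphi(y)$ holds almost everywhere, and by continuity on the whole support of $\mu$. Every point of this support is therefore fixed.
\end{proof}

The argument applies to every such $\mu$, so it also shows that $G$ is whirly amenable in the sense recalled in \cite{CL}.

\section{\texorpdfstring{$\G_r(0)$ is generically monothetic}{Gr(0) is generically monothetic}}\label{section: monothetic}
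In this section $N=0$. A Polish group is \emph{monothetic} if some element generates a dense subgroup, and \emph{generically monothetic} if comeagerly many elements do. All we need is that elements of finite order have small roots.

\begin{lemma}\label{lemma: roots}
Let $a\in G$ have finite order, and let $D>0$ bound $p$ on $\langle a\rangle$. For every $n\geq1$ there is $u\in G$ with $nu=a$ and $p(u)\leq D/n$.
\end{lemma}
\begin{proof}
Let $B=\langle t\rangle$ be cyclic of order $n\cdot\operatorname{ord}(a)$, and identify $a$ with $nt$. The value $w(b)=\frac Dn\min\{|j|\mid jt=b\}$ is at least $D$ on $\langle a\rangle\setminus\{0\}$. Take $u=\psi(t)$, with $\psi$ given by Lemma \ref{lemma: extension}.
\end{proof}

\begin{theorem}\label{thm: monothetic}
The group $\G_r(0)$ is generically monothetic.
\end{theorem}
\begin{proof}
For $j\geq1$, consider the open set
\[
W_j=\{x\in G\mid p(nx-a_j)<1/j\text{ for some }n\geq1\}.
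\]
Every tail of $(a_j)$ is dense, so each element of $\bigcap_jW_j$ generates a dense subgroup. It remains to see that $W_j$ is dense. Let $c\in G$ have finite order and let $\varepsilon>0$. If $n$ is a large multiple of the order of $c$, then Lemma \ref{lemma: roots} gives $u$ with $nu=a_j$ and $p(u)<\varepsilon$. Now $n(c+u)=a_j$, so $c+u$ is a point of $W_j$ within $\varepsilon$ of $c$. Since such elements $c$ are dense, so is $W_j$.
\end{proof}

We close by recovering the application in \cite{CL}, which extends a theorem of Cameron and Vershik \cite{CV}.

\begin{corollary}
The Urysohn space and the Urysohn sphere each admit the structure of a monothetic, L\'{e}vy, strongly exotic group whose translations are isometries.
\end{corollary}
\begin{proof}
These spaces are isometric to $\G_\infty(0)$ and $\G_1(0)$, respectively \cite[Theorem 5.1]{Niemiec}. Apply Theorems \ref{thm: Levy}, \ref{thm: exotic} and \ref{thm: monothetic}.
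\end{proof}

\end{document}
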